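\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\calF}{\mathcal F}

\begin{document}

\title{\textbf{A Short Proof of the Karger--Stein Bound for $k$-cut}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimum $k$-cut of a weighted graph is a cheapest set of edges whose removal leaves $k$ components. Gupta, Lee and Li proved that, for fixed $k$, the Karger--Stein algorithm returns any given minimum $k$-cut with probability at least $n^{-k-o(1)}$. With Harris, they later obtained the bound $n^{-k}k^{-O(k^2)}$. Both proofs count small cuts using the Sunflower Lemma and an induction on Venn diagrams.

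We give a short, elementary and self-contained proof of the stronger bound $n^{-k}(3k)^{-7k}$.

The new step is in the count of small cuts. A random ordering of the edges selects a subfamily in which no two cuts cross, and which therefore has at most $2n$ members. After a simple preprocessing step, each small cut is selected with probability $1/\mathrm{poly}(k)$. The rest of the proof is one differential inequality followed by Jensen's inequality.
\end{abstract}

\section{Introduction}

In the $k$\textsc{-Cut} problem, the input is an $n$-vertex graph $G=(V,E,w)$ with positive edge weights. The task is to find a cheapest edge set whose removal leaves at least $k$ components; its weight is denoted by $\lambda_k$. Karger and Stein~\cite{KS96} showed that contracting random edges until $k$ vertices remain produces any given minimum $k$-cut with probability at least about $n^{-2(k-1)}$. The $n$-cycle has $\binom nk$ minimum $k$-cuts, so the best exponent one can hope for is $k$.

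This exponent is now known to be correct, and the following results are the closest to ours.
\begin{enumerate}
\item Gupta, Lee and Li~\cite{GLL20} proved that the probability is at least $n^{-k}(k\ln n)^{-O(k^2\ln\ln n)}$. They bound the number of small $2$-cuts through refinements of the Sunflower Lemma and an induction on Venn diagrams. They then analyze the algorithm using a differential inequality, Nagamochi--Ibaraki sparsification, Freedman's inequality, and a recursion of depth $\log\log n$.
\item Gupta, Harris, Lee and Li~\cite{GHLL22} obtained $n^{-k}k^{-O(k^2)}$ for a variant that stops at $\mathrm{poly}(k)$ vertices and guesses the cut. They also treated near-minimum $k$-cuts. Theirs is the simplest earlier proof that we know. It retains the sunflowers and the Venn diagram induction. In place of concentration, it derives a formula for the process heuristically and verifies it by a second induction.
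\item Cong and Xu~\cite{CX26} found the sharp exponent for the \emph{number} of near-minimum $k$-cuts, using splitting off, tree packing and a modified contraction process. Vaughn~\cite{Vau26} made the cut bounds of~\cite{GHLL22} constructive, and gave a different algorithm that runs in $\widetilde O(n^{k-1})$ time for fixed $k\ge3$ and polynomially bounded weights.
\end{enumerate}

We reprove the main theorem of~\cite{GLL20}, for the original algorithm and in a stronger form. The proof uses no sunflowers, induction on graphs, sparsification or concentration.

\begin{restatable}[Main]{theorem}{Main}\label{thm:main}
Let $G$ be a weighted graph on $n\ge k\ge2$ vertices, and let $C$ be a minimum $k$-cut of $G$. The Karger--Stein algorithm outputs $C$ with probability at least $n^{-k}(3k)^{-7k}$.
\end{restatable}

Since the output probabilities sum to at most one, we obtain the following.

\begin{corollary}[Number of Minimum $k$-cuts]
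A weighted graph on $n$ vertices has at most $(3k)^{7k}n^k$ minimum $k$-cuts.
\end{corollary}

This lowers the factor $k^{O(k^2)}$ of~\cite{GHLL22} to $k^{O(k)}$. The cycle shows that both statements are tight up to a factor $k^{O(k)}$.

\subsection{Our Techniques}

The algorithm we analyze is the following.

\begin{algorithm}[H]
\caption{Karger--Stein Algorithm}
\begin{algorithmic}[1]
\While{the graph has more than $k$ vertices and at least one edge}
\State Pick an edge with probability proportional to its weight.
\State Identify its endpoints and discard loops.
\EndWhile
\State Output the set of remaining edges.
\end{algorithmic}
\end{algorithm}

Scale the weights so that $\lambda_k=k$, and call a $2$-cut \emph{light} if its weight is less than $2$. If there were no light cuts, a contracted graph on $j$ vertices would have total weight at least $j$. The next step would then hit $C$ with probability at most $k/j$, which leads to the exponent $k$. So light cuts are the only obstacle. We keep the two-part plan of~\cite{GLL20}: show that they are few, and that they disappear quickly. Our version of the first statement is:
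\begin{quote}
$(\star)$ If all $2$-cuts have weight at least $1+\frac1{2k}$, then at most $3k^6n$ of them are light.
\end{quote}

\subsubsection{Algorithmic Analysis}
Identifying $O(k^2)$ \emph{root} vertices establishes the hypothesis of $(\star)$. The roots come from a posimodularity argument that is standard in source location; see~\cite{SMNF06}. As in~\cite{GLL20}, we run the algorithm with exponential clocks and bound the expected number of vertices by a differential inequality. Light cuts die at a rate strictly above $1$, so this number is at most $\mathrm{poly}(k)\,(1+ne^{-t})$ at time $t$. We prove this bound \emph{conditioned on the survival of $C$}, and so convexity can replace concentration. The conditioning and the use of a rate above $1$ both appear in~\cite{GHLL22}, where the former is taken from~\cite{HS18}. Streit~\cite{Str26} also combines this conditioning with clocks.

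\subsubsection{Extremal Result}
The two sides of a light cut $S$ break into fewer than $k$ \emph{pieces}, each of edge connectivity at least $1$. This greedy decomposition appears in~\cite[Section~4]{CX26}. A light cut $T$ that crosses $S$ has weight less than $1$ inside one side of $S$, a halving argument used in~\cite{GLL20} for odd $k$. On that side, $T$ must run between the pieces.

The new idea is to combine these two facts with one random edge order shared by all cuts. Call $S$ \emph{good} if the pieces on each side become connected before the first edge of the cut $S$ appears. There are few pieces, so this has probability $1/\mathrm{poly}(k)$. But if $S$ is good, then every light cut crossing $S$ is hit before $S$ is. Hence two good cuts cannot cross, and at most $2n$ cuts are good. A related conclusion, that near-minimum cuts are covered by few laminar families, was proved by Klein, Olver and Yeoh~\cite[Lemma~3.8]{KOY26} under a tree-packing hypothesis.

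\subsection{Preliminaries}

Graphs may have parallel edges. For a vertex set $S$, let $\ol S$ be its complement, let $\partial S$ be the set of edges between $S$ and $\ol S$, and let $d(S):=w(\partial S)$. For disjoint sets $X,Y$, let $w(X,Y)$ be the weight of the edges between them. A \emph{$j$-partition} divides the vertices into $j$ nonempty parts, and its weight is that of the edges joining different parts. A \emph{cut} is a $2$-partition $\{S,\ol S\}$, and we refer to it by either side. It is \emph{light} if $d(S)<2$.

Fix a minimum $k$-cut $C\subseteq E$. If $\lambda_k=0$, then $C$ is empty and is always output. Otherwise, by minimality, $G-C$ has exactly $k$ components and $C$ consists of the edges between them. So the algorithm outputs $C$ exactly when it contracts no edge of $C$. Throughout, we scale the weights and fix $\eps$ so that
\[
w(C)=\lambda_k=k \qquad\text{and}\qquad \eps=\frac1{2k}.
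\]
Every $k$-partition now has weight at least $k$, and this remains true after identifying vertices.

We use the \emph{exponential clock} description of random contraction. Each edge \emph{rings} at an independent exponential time whose rate is its weight, and it is then contracted unless it has become a loop. By memorylessness, given the past, the next contracted edge is chosen in proportion to weight, just as in the algorithm. An edge set of weight $x$ stays silent up to time $t$ with probability $e^{-xt}$.

\section{Random Graph Process}

In this section we deduce Theorem~\ref{thm:main} from the following bound, which is proved in Section~\ref{sec:extremal}.

\begin{restatable}[Extremal Theorem]{theorem}{Ext}\label{thm:ext}
Let $H$ be a graph on at most $n$ vertices in which every cut has weight at least $1+\eps$ and every $k$-partition has weight at least $k$. Then $H$ has at most $3k^6n$ light cuts.
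\end{restatable}

\subsection{Roots}

Let $d'(S):=w(\partial S\sm C)$ be the cut function of $G-C$.

\begin{lemma}\label{lem:roots}
There is a nonempty set $R$ of at most $4k^2$ vertices such that $d'(S)\ge1+\eps$ for every nonempty $S\subseteq V\sm R$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_r$ be the inclusion-minimal nonempty sets with $d'(X)<1+\eps$. There is at least one, since $d'(V)=0$. Form $R$ by picking a vertex from each. A set that avoids $R$ contains no $X_i$, so it only remains to bound $r$.

The $X_i$ are pairwise disjoint. Indeed, if two of them, $X$ and $Y$, intersect, then $X\sm Y$ and $Y\sm X$ are nonempty proper subsets of $X$ and $Y$. The posimodular inequality
\[
d'(X\sm Y)+d'(Y\sm X)\le d'(X)+d'(Y),
\]
which holds edge by edge, then contradicts the minimality of $X$ or of $Y$.

It follows that $\sum_i d(X_i)\le r(1+\eps)+2w(C)$. We may assume $r\ge k$. The $k-1$ sets with the smallest $d(X_i)$, together with the rest of the graph, form a $k$-partition. Hence
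\[
k\le(k-1)\Bigl(1+\eps+\frac{2k}r\Bigr).
\]
Since $\frac k{k-1}>1+2\eps$, we get $r<2k/\eps=4k^2$.
\end{proof}

\subsection{Expectation}

Consider the graph on $V$ formed by the edges of $E\sm C$ that have rung by time $t$. Let $N_t$ be its number of components, and note that $N_t\ge k$.

\begin{lemma}\label{lem:expect}
For all $t\ge0$, we have $\E[N_t]\le5k^2+7k^7ne^{-t}$.
\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{lem:roots}, and let $\calF$ be the family of nonempty sets $S\subseteq V\sm R$ with $d(S)<2$. These are the light cuts of the graph obtained from $G$ by identifying $R$ to one vertex. Since $d\ge d'$, Theorem~\ref{thm:ext} applies to that graph and gives $|\calF|\le3k^6n$.

Let $L_t$ be the number of components at time $t$ that belong to $\calF$. A set $S$ can be a component only if $\partial S\sm C$ is still silent, so
\[
\E[L_t]\le\sum_{S\in\calF}e^{-d'(S)t}\le3k^6n\,e^{-(1+\eps)t}.
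\]
Let $W_t$ be the weight of the edges of $E\sm C$ that join different components. All but at most $L_t+|R|$ components $S$ have $d(S)\ge2$. Summing over the components gives
\[
W_t\ge\frac12\sum_S d(S)-w(C)\ge N_t-L_t-|R|-k\ge N_t-L_t-5k^2.
\]
The components evolve as a finite Markov chain in which $N_t$ drops by one at rate $W_t$. So $f(t):=\E[N_t]-5k^2$ satisfies
\[
f'(t)=-\E[W_t]\le-f(t)+3k^6n\,e^{-(1+\eps)t}.
\]
Equivalently, $(e^tf(t))'\le3k^6n\,e^{-\eps t}$. Integrating gives $e^tf(t)\le n+3k^6n/\eps\le7k^7n$.
\end{proof}

\subsection{Convexity}

Once few vertices remain, the classical estimate is enough. We include its proof.

\begin{lemma}[Karger--Stein~\cite{KS96}]\label{lem:ks}
Suppose the algorithm has reached $m\ge k$ vertices without contracting an edge of $C$. Then it outputs $C$ with probability at least $\binom mk^{-2}\ge(em/k)^{-2k}$.
\end{lemma}

\begin{proof}
Consider a step with $j>k$ vertices and total edge weight $W$. Cutting off $k-1$ uniformly random vertices as singletons gives a $k$-partition. It leaves each edge uncut with probability
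\[
q=\frac{(j-k+1)(j-k)}{j(j-1)}\ge\Bigl(\frac{j-k}j\Bigr)^2.
\]
Thus $w(C)\le(1-q)W$, and the step avoids $C$ with probability at least $q$. Now multiply over $j=k+1,\dots,m$.
\end{proof}

\Main*

\begin{proof}
Set $t:=\ln(7k^5n)$, so that $\E[N_t]\le6k^2$ by Lemma~\ref{lem:expect}. With probability $e^{-kt}$, and independently of all other clocks, $C$ is silent up to time $t$. In that case the algorithm has exactly $N_t$ vertices at time $t$ and has contracted no edge of $C$. By Lemma~\ref{lem:ks} and Jensen's inequality for the convex function $x^{-2k}$,
\[
\Pr[\text{output is }C]\ \ge\ e^{-kt}\,\E\bigl[(eN_t/k)^{-2k}\bigr]\ \ge\ (7k^5n)^{-k}(6ek)^{-2k}\ =\ (252e^2k^7n)^{-k}.
\]
Since $252e^2<3^7$, the theorem follows.
\end{proof}

\section{Cuts and Laminar Families}\label{sec:extremal}

It remains to count the light cuts. All notation in this section refers to the graph $H$.

\Ext*

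Two cuts $S$ and $T$ \emph{cross} if $S\cap T$, $S\cap\ol T$, $\ol S\cap T$ and $\ol S\cap\ol T$ are all nonempty. A family of pairwise non-crossing cuts has at most $2n$ members. Indeed, the sides that avoid a fixed vertex form a laminar family: any two of them are nested or disjoint.

\subsection{Pieces and Good Cuts}

Let $S$ be a light cut. Start from the partition $\{S,\ol S\}$. As long as some part can be divided into nonempty sets $X,Y$ with $w(X,Y)<1$, divide it. The initial weight is less than $2$ and each division adds less than $1$, so the weight is always less than the number of parts. The process therefore never reaches $k$ parts. Fix one outcome for each light cut $S$, and call its parts the \emph{pieces} of $S$. Let $H_S$ be obtained from $H$ by contracting each piece to a vertex.

Now put an exponential clock on every edge of $H$. For each light cut $S$, use \emph{these same clocks} to contract $H_S$ until two vertices remain. Call $S$ \emph{good} if this run contracts no edge of $\partial S$, so that the two final vertices are $S$ and $\ol S$.

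\begin{lemma}\label{lem:good}
Each light cut is good with probability at least $2/(3k^6)$.
\end{lemma}

\begin{proof}
Consider a step of the run on $H_S$ at which $j\ge3$ vertices remain and no edge of $\partial S$ has been contracted. Every vertex has weighted degree at least $1$, so the total weight is at least $j/2$. Hence the step avoids $\partial S$ with probability at least $1-4/j$.

For $j\in\{3,4\}$ we use a different bound. One side, say $S$, still consists of at least two vertices. Divide these into nonempty sets $X$ and $Y$. Then
\[
2w(X,Y)=d(X)+d(Y)-d(S)>2\eps,
\]
so the step avoids $\partial S$ with probability at least $\eps/(2+\eps)\ge\eps/3$.

If $S$ has $m$ pieces, then $2\le m<k$, and $S$ is good with probability at least
\[
\Bigl(\frac\eps3\Bigr)^2\prod_{j=5}^m\frac{j-4}j\ \ge\ \frac1{36k^2}\cdot\frac{24}{k^4}\ =\ \frac2{3k^6}.
\]
Here the product equals $1/\binom m4$ if $m\ge4$. Otherwise it equals $1$, which suffices because $k\ge3$.
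\end{proof}

\subsection{Good Cuts Do Not Cross}

\begin{lemma}\label{lem:cross}
No two good cuts cross.
\end{lemma}

\begin{proof}
Let $\tau(S)$ be the first time an edge of $\partial S$ rings. Suppose that good cuts $S$ and $T$ cross. Since $d(T)<2$, the edges of $\partial T$ inside one of $S$ and $\ol S$ have weight less than $1$. Name the sides so that
\[
w(S\cap T,\,S\sm T)<1.
\]
No piece can be divided at cost less than $1$, so $S\cap T$ and $S\sm T$ are both nonempty unions of pieces of $S$. Because $S$ is good, the run on $H_S$ merges all these pieces before time $\tau(S)$, using edges inside $S$. In particular, some edge between $S\cap T$ and $S\sm T$ rings before $\tau(S)$. This edge lies in $\partial T$, so $\tau(T)<\tau(S)$. By symmetry $\tau(S)<\tau(T)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Suppose $H$ has $\ell$ light cuts. By Lemma~\ref{lem:good}, the expected number of good cuts is at least $2\ell/(3k^6)$. By Lemma~\ref{lem:cross}, there are never more than $2n$ good cuts. Hence $\ell\le3k^6n$.
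\end{proof}

\end{document}
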